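# The complexity of existential definability in Büchi arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Büchi arithmetic in base $k$ defines exactly the relations that finite automata recognize in base $k$. Its existential fragment is decidable in NP but is strictly less expressive, and the decidability of definability in this fragment has been open. We show that, for every base and arity, one can decide whether the relation recognized by a given automaton has an existential definition, and construct such a definition when it exists. For deterministic automata, the problem is coNP-complete for sets of numbers and PSPACE-complete for relations of arity at least two. We also show that adding the power function $x\mapsto k^x$ makes no further automatic relation existentially definable. These results follow from a single criterion, which treats the loops of the automaton as elements of a group of affine maps.

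## 1 Introduction

We study a definability problem over the natural numbers. The input is a finite automaton that reads tuples of numbers in base $k$. The question is whether the relation it recognizes can be described by an existential formula of *Büchi arithmetic*, the expansion of Presburger arithmetic by the predicate "$u$ is the largest power of $k$ dividing $x$". With unrestricted quantification the answer is always yes, by the Büchi–Bruyère theorem [3]. The restriction matters for algorithms: the full theory is non-elementary, whereas the existential fragment is in NP [8].

The analogous problem for Presburger arithmetic is well understood. Muchnik [12] showed that one can decide whether an automaton recognizes a Presburger-definable relation, and Leroux [11] gave a polynomial-time algorithm. For sets of numbers, Bell, Block Gorman and Schulz [1] recently classified the structures obtained by adding an automatic set to Presburger arithmetic. Their classification concerns full first-order definability.

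Less is known about existential definability. Haase and Różycki [9] proved that $\exists^*\forall^*$ formulae define all automatic relations and that existential formulae do not. They also showed that regular languages of polynomial growth are existentially definable. Starchak [17] described the existentially definable subsets of $\mathbb N$ by a class of regular expressions. One can search through these expressions, but the search does not terminate on a negative instance. To our knowledge, decidability has remained open even for subsets of $\mathbb N$.

One can also add the power function $x\mapsto k^x$. Benedikt, Chistikov and Mansutti [2] placed existential Presburger arithmetic with this function in NEXPTIME. Chistikov, Mansutti and Starchak [5] improved the bound to NP, even in the presence of the Büchi predicate. It is natural to ask whether the power function lets existential formulae simulate more automata.

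In this paper we decide existential definability, determine its complexity in every arity, and show that the power function does not change the answer. The proof has three ingredients.

- **A case split on powers.** The procedure of [2], which builds on Semenov's [15], covers a formula by cases on its largest power. Either this power is close to another term and can be substituted away, or it dominates and its exact value is immaterial. Moreover, the rewriting is adapted to each inequality separately. We use the case split to bound exponents. Our construction of pairs of words that an existential formula cannot tell apart also treats inequalities one at a time.
- **A group generated by loops.** For each inequality, we show that either some loop of the automaton makes the leading digits dominate, or all loops cancel exactly. The exact cancellations extend to the group that the loops generate. This group does not depend on the formula, and we can compute it. For sets of numbers it lies in a Baumslag–Solitar group, whose rational subsets were studied in [4].
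- **Factorization forests.** To show that there is no other obstruction, we follow the argument of Pin and Weil [13] for the polynomial closure of a class of languages, based on Simon's theorem [16]; see also [14]. Criteria involving two states with a common loop are familiar from that setting [7, 13].

## 2 Preliminaries

We fix a base $k\ge2$ throughout.

**Words and automata.** For an arity $d\ge1$, let $\Sigma=\{0,\dots,k-1\}^d$. A word $w\in\Sigma^*$ is read most significant digit first, and its *value* is $[w]\in\mathbb N^d$. Digit positions are numbered from $0$, starting at the least significant end. For $X\subseteq\mathbb N^d$, put $L(X)=\{w:[w]\in X\}$.

An *automaton for $X$* is a complete deterministic finite automaton that accepts $L(X)$ and has no unreachable states. We call $X$ *automatic* if it has one. We write $p\cdot w$ for the state reached from $p$ on $w$, and $L_p$ for the language accepted from $p$. A *loop at $p$* is a word $w$ with $p\cdot w=p$.

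**Logic.** Büchi arithmetic is the structure $\mathsf B=\langle\mathbb N,0,1,+,<,V_k\rangle$, where $V_k(x,u)$ holds iff $x>0$ and $u$ is the largest power of $k$ dividing $x$. Its definable relations are effectively the automatic ones [3]. We write $\mathsf B^{\exp}$ for its expansion by $x\mapsto k^x$.

A formula is *existential* if it has the form $\exists\mathbf y\,\varphi$ with $\varphi$ quantifier-free. Congruences with constant moduli are existentially definable, and $V_k(u,u)$ says that $u$ is a power of $k$.

**Words as group elements.** Let $R=\mathbb Z[1/k]$, and let $G$ be the group $\mathbb Z\times R^d$ with product
$$(n,\mathbf x)(n',\mathbf x')=(n+n',\;k^{n'}\mathbf x+\mathbf x').$$
The map $w\mapsto(|w|,[w])$ is an injective monoid morphism, and we identify words with their images. The subgroup generated by $M\subseteq\Sigma^*$ is denoted $\langle M\rangle$.

For $m$ coprime to $k$, the map $\pi_m(n,\mathbf x)=(k^n\bmod m,\ \mathbf x\bmod m)$ is a morphism from $G$ to a finite group. A submonoid of a finite group is a subgroup. Hence, for every submonoid $M$ of $\Sigma^*$ and every morphism $\pi$ from $G$ to a finite group,
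$$\pi(M)=\pi(\langle M\rangle).\tag{1}$$

**Forms.** A *form* is a map $h(n,\mathbf x)=\mathbf a\cdot\mathbf x+b(k^n-1)$ with $\mathbf a\in\mathbb Z^d$ and $b\in\mathbb Z$. Put $\|h\|=\|\mathbf a\|_1+|b|$. For $g\in G$ and $g'=(n',\mathbf x')\in G$ we have
$$h(gg')=k^{n'}h(g)+h(g').\tag{2}$$
In particular, the zeros of $h$ form a subgroup. Every word $v$ satisfies $|h(v)|\le\|h\|(k^{|v|}-1)$. Together with (2), this gives a *dominance* property for words $w,v$:
$$|h(w)|\ge\|h\|\ \Longrightarrow\ h(wv)\text{ has the sign of }h(w)\text{, and }|h(wv)|\ge|h(w)|.\tag{3}$$

A language is *linear* if it is defined by a finite conjunction of equations $h(w)=0$ and congruences $h(w)\equiv0\pmod m$, where each $h$ is a form and each $m$ is coprime to $k$. For example, $\{\varepsilon\}$ is defined by $k^{|w|}-1=0$. A *product* is a concatenation of finitely many linear languages and single letters.

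## 3 Summary of main results

For states $p,q$ of an automaton, let $M_{p,q}$ be the monoid of words that are loops at both $p$ and $q$. We say that $p$ is *linked to* $q$ if $p\cdot t=q$ for some word $t\in\langle M_{p,q}\rangle$.

**Theorem 1.** *Let $\mathcal A$ be an automaton for $X\subseteq\mathbb N^d$. The following are equivalent:*

- *(a) $X$ is existentially definable in $\mathsf B$;*
- *(b) $X$ is existentially definable in $\mathsf B^{\exp}$;*
- *(c) $L_p\subseteq L_q$ whenever $p$ is linked to $q$ in $\mathcal A$;*
- *(d) $L(X)$ is a finite union of products.*

*When they hold, an existential formula of $\mathsf B$ defining $X$ can be computed from $\mathcal A$.*

**Theorem 2.** *Given an automaton for $X\subseteq\mathbb N^d$, deciding whether $X$ is existentially definable is coNP-complete for $d=1$. It is PSPACE-complete for every fixed $d\ge2$, and also when $d$ is part of the input.*

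Complementing the automaton gives the same results for universal definability. The method also shows that the $\exists^*\forall^*$ formulae of [9] cannot be replaced by Boolean combinations of existential ones.

**Corollary 3.** *Let $k=2$. The Thue–Morse set, consisting of the numbers with an odd number of binary ones, is not a Boolean combination of sets existentially definable in $\mathsf B^{\exp}$.*

## 4 The core procedure

**Overall organization.** The procedure tests condition (c) of Theorem 1. This section explains it and states the facts that make it correct. The lemmas and the proposition are proved in Appendix A.

> **Algorithm 1.** *Input:* an automaton $\mathcal A$ for $X$.
>
> 1. **for** each pair of states $p,q$ with $L_p\not\subseteq L_q$:
> 2. &emsp; compute generators of $\langle M_{p,q}\rangle$
> 3. &emsp; compute equations and congruences defining the words in this group
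> 4. &emsp; **if** a word $t$ with $p\cdot t=q$ satisfies them, **return** "not definable"
> 5. **return** "definable"

**Subroutines.** The monoid $M_{p,q}$ is the set of loops at $(p,q)$ in $\mathcal A\times\mathcal A$. Lines 2 and 3 are implemented by the next two lemmas.

**Lemma 4.** *Let $M$ be the set of loops at a state of a deterministic automaton. One can compute in polynomial time a finite subset of $M$ that generates $\langle M\rangle$.*

**Lemma 5.** *Let $g_1,\dots,g_s$ be words, not all empty. Let $H$ be the group they generate, $\ell$ the gcd of their lengths, and $(\ell,\boldsymbol\tau)$ an element of $H$. For $\ell\mid n$, put*
$$\delta(n,\mathbf x)=\mathbf x-\frac{k^n-1}{k^\ell-1}\,\boldsymbol\tau,$$
*and let $T\subseteq R^d$ be the $R$-module spanned by $\delta(g_1),\dots,\delta(g_s)$. Then:*

1. *$H=\{(n,\mathbf x):\ell\mid n\text{ and }\delta(n,\mathbf x)\in T\}$.*
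2. *$H\cap\Sigma^*$ is linear. A choice of $\boldsymbol\tau$ and the defining conditions can be computed in polynomial time. If $T$ has rank $d$, all these conditions are congruences.*

**Examples.** Let $k=2$. In the two-state automaton for the Thue–Morse set, the common loops are the words with an even number of ones. The loop $0$ gives $\ell=1$ and $\boldsymbol\tau=0$. The loops $11$ and $101$ put $3$ and $5$ in $T$. So the common loops generate $G$, each state is linked to the other, and condition (c) fails.

By contrast, take the three-state automaton for the multiples of $3$. The common loops at two distinct states are the words of even length with value divisible by $3$. Every word in the group they generate is again of this kind, so distinct states are never linked.

**Why links are obstructions.** We first deal with the power function. A *system* is a formula
$$\exists\mathbf y\,(A\mathbf z=\mathbf c\ \wedge\ \theta),\qquad\mathbf z=(\mathbf x,\mathbf y),$$
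where $A$ and $\mathbf c$ have integer entries and $\theta$ is a conjunction of atoms $V_k(z_a,z_b)$ and $z_b=k^{z_a}$. In both kinds of atom, $z_b$ is a *power variable*. In the second kind, $z_a$ is an *exponent variable*.

Let $\operatorname{len}(\mathbf x)$ be the least $n$ such that all entries of $\mathbf x$ are below $k^n$. A system is *short* if, for some constant $c$, every exponent variable is at most $\operatorname{len}(\mathbf x)+c$ in every solution. The case split on the largest power yields the following.

**Lemma 6.** *Every existential formula of $\mathsf B^{\exp}$ is equivalent to a finite disjunction of short systems.*

In a solution of a short system, power variables occupy boundedly many digit positions and exponent variables occupy logarithmically many. Away from these positions, the system imposes only Presburger constraints on a window of digits. Analyzing these constraints one at a time gives our main tool.

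**Proposition 7 (exchange).** *Let $\varphi_1(\mathbf x),\dots,\varphi_s(\mathbf x)$ be existential formulae of $\mathsf B^{\exp}$. Let $M\ne\{\varepsilon\}$ be a submonoid of $\Sigma^*$, and let $t$ be a word in $\langle M\rangle$. There are nonempty words $u\in M$ and $u'\in MtM$ of equal length, and a constant $C$, with the following property.*

*Suppose that more than $C\log(|w|+2)$ disjoint occurrences of $u$ are marked in a word $w$. Then one of them can be replaced by $u'$ so that the resulting word $w'$ satisfies $\varphi_i([w])\Rightarrow\varphi_i([w'])$ for all $i$.*

**Why there are no other obstructions.** For the converse, we cover $L(X)$ by products and translate each product into a formula.

**Lemma 8.** *From $\mathcal A$ one can compute a finite set of products such that, if (c) holds, $L(X)$ is the union of some of them.*

**Lemma 9.** *From a product $K$ one can compute an existential formula of $\mathsf B$ defining $\{[w]:w\in K\}$.*

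*Proof of Theorem 1.* The implication (a)⇒(b) is trivial. Lemma 8 gives (c)⇒(d), and Lemma 9 gives (d)⇒(a). To compute a formula, translate the products of Lemma 8 and take the disjunction of the translations that define subsets of $X$. This inclusion can be tested because $\mathsf B$ is decidable.

For (b)⇒(c), let $p$ be linked to $q\ne p$ by a word $t$. Then $t\ne\varepsilon$, so $M_{p,q}\ne\{\varepsilon\}$. Apply Proposition 7 to $M_{p,q}$, $t$ and a formula defining $X$. Let $\alpha$ lead from the initial state to $p$, and let $\omega\in L_p$. The word $\alpha u^N\omega$ is accepted for every $N$. For large $N$, therefore, some word $\alpha u^iu'u^{N-1-i}\omega$ is accepted too. Since $p\cdot u'=q$ and $u$ is a loop at both states, $\omega\in L_q$. ∎

*Proof of Corollary 3.* Suppose the set is a Boolean combination of $\varphi_1,\dots,\varphi_s$. Let $M$ consist of the words with an even number of ones, and let $t=1$. We saw that $t\in\langle M\rangle$.

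Start from $w_0=u^N$, with $N$ large and all copies of $u$ marked. Apply Proposition 7 a total of $s+1$ times, obtaining words $w_1,\dots,w_{s+1}$ of the same length. The set of true formulae can only grow, so it is the same for two consecutive words. But every replacement changes the parity of the number of ones, a contradiction. ∎

## 5 The decision problem and its complexity

Theorem 2 follows from the two propositions below. Proofs are in Appendix B.

**Upper bounds.** Everything in Algorithm 1 except line 4 takes polynomial time. In line 4, property (3) bounds the numbers that must be stored while guessing $t$. When $d=1$, the module $T$ is either zero or of full rank, and both cases admit short certificates.

**Proposition 10.** *Condition (c) can be decided in PSPACE, and in coNP when $d=1$.*

**Lower bounds.** We reduce from the question of whether a given language meets a group generated by two words. With one track, the group can impose a large congruence, which encodes subset sum. With two tracks, it can force one track to be a delayed copy of the other, which encodes corridor tiling.

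**Proposition 11.** *Existential definability is coNP-hard for $d=1$ and PSPACE-hard for every $d\ge2$.*

## 6 Conclusion

We have decided existential definability in Büchi arithmetic, with or without the power function, and determined its complexity. Three related questions remain.

**Boolean combinations.** Corollary 3 shows that Boolean combinations of existential formulae do not define all automatic relations. We do not know whether definability by such combinations is decidable.

**Separation.** Given two disjoint automatic relations, one can ask for an existential formula that holds on the first and fails on the second. Theorem 1 settles only the case of complementary relations.

**Size of definitions.** Our construction goes through the transition monoid and produces large formulae. It would be useful to know the optimal size, and the number of occurrences of $V_k$ that are needed.

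## A Correctness of the core procedure

### A.1 Groups generated by loops

*Proof of Lemma 4.* Let $r_0$ be the given state. For each state $r$ in its strongly connected component, choose a shortest word $u_r$ from $r_0$ to $r$ and a shortest word $v_r$ back. Take the loops $u_rv_r$, and the loops $u_r\sigma v_{r\cdot\sigma}$ for all transitions inside the component.

A loop $\sigma_1\cdots\sigma_n$ visiting $r_0,r_1,\dots,r_n=r_0$ equals, in $G$, the product for $i=1,\dots,n$ of
$$u_{r_{i-1}}\sigma_iu_{r_i}^{-1}=(u_{r_{i-1}}\sigma_iv_{r_i})(u_{r_i}v_{r_i})^{-1}.$$
So the chosen loops generate $\langle M\rangle$. ∎

*Proof of Lemma 5.* (1) The map $\delta$ satisfies identity (2). Hence the right-hand side is a subgroup containing every $g_i$, and so it contains $H$.

Conversely, every $g=(n,\mathbf x)$ with $\ell\mid n$ factors as
$$g=(\ell,\boldsymbol\tau)^{n/\ell}\,(0,\delta(g)).$$
Thus $(0,\delta(g_i))\in H$ for all $i$. Conjugation by $(\ell,\boldsymbol\tau)$ or its inverse sends $(0,\mathbf y)$ to $(0,k^{\pm\ell}\mathbf y)$, and $\mathbb Z[k^{\pm\ell}]=R$. So $(0,\mathbf y)\in H$ for every $\mathbf y\in T$, and the factorization gives the other inclusion.

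(2) Say $|g_1|=n_1>0$. Breadth-first search in $\mathbb Z/n_1\mathbb Z$ finds a product of fewer than $n_1$ generators whose length is congruent to $\ell$. Multiplying by a polynomially bounded power of $g_1^{\pm1}$ gives an element $(\ell,\boldsymbol\tau)\in H$ of polynomial bit size.

Scale the vectors $\delta(g_i)$ by a power of $k$ to make them integral, which does not change $T$. Their Smith normal form, with its transformation matrices, is computable in polynomial time [10]. It gives $\mathbf a_1,\dots,\mathbf a_d\in\mathbb Z^d$ and $m_1,\dots,m_d\in\mathbb N$ with
$$T=\{\mathbf y\in R^d:\mathbf a_i\cdot\mathbf y\in m_iR\text{ for all }i\}.$$
After removing units of $R$, each $m_i$ is zero or coprime to $k$. None is zero if $T$ has rank $d$.

The condition $\ell\mid|w|$ is the congruence $k^{|w|}-1\equiv0\pmod{k^\ell-1}$. Choose $j\ge0$ with $k^j\boldsymbol\tau\in\mathbb Z^d$. Then $h_i=k^j(k^\ell-1)\,\mathbf a_i\cdot\delta$ is given by a form. For a word $w$ with $\ell\mid|w|$, the condition $\mathbf a_i\cdot\delta(w)\in m_iR$ reads $h_i(w)=0$ if $m_i=0$. Otherwise it reads $h_i(w)\equiv0\pmod{(k^\ell-1)m_i}$. ∎

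### A.2 Bounding the exponents

*Proof of Lemma 6.* Name the argument of each occurrence of the power function, and add one more exponent $e_0$. The formula becomes
$$\exists e_0\cdots\exists e_r\ \psi(\mathbf x,e_0,\dots,e_r,k^{e_0},\dots,k^{e_r}).\tag{4}$$
Here $\psi(\mathbf x,\mathbf e,U_0,\dots,U_r)$ is an existential formula of $\mathsf B$. It includes the condition that $U_0$ is the least power of $k$ above all entries of $\mathbf x$, so that $e_0=\operatorname{len}(\mathbf x)$.

We show by induction on $r$ that (4) is equivalent to a finite disjunction of formulae of the same shape, each of which forces all its exponents to be at most $e_0$ plus a constant. The case $r=0$ is immediate. For $r\ge1$, split according to which of $e_1,\dots,e_r$ is largest. By symmetry, assume that $\psi$ asserts this of $e_r$.

Write $\psi(\mathbf v,U_r)$, where $\mathbf v$ collects the other free variables. Consider a deterministic automaton for $\psi$ that reads the least significant digit first. If $U_r=k^j$ exceeds all entries of $\mathbf v$, the automaton reads only zeros between the end of $\mathbf v$ and position $j$. Its state along this run of zeros is eventually periodic. Hence there are constants $g,\varrho\ge1$ such that
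$$\psi(\mathbf v,k^j)\iff\psi(\mathbf v,k^{j'})\quad\text{if }j\equiv j'\ (\mathrm{mod}\ \varrho)\text{ and }k^j,k^{j'}>k^g\max\mathbf v.\tag{5}$$
Choose $c\ge g$ such that $k^e>k^ge$ for all $e>c$. The following cases are exhaustive, and in each we add the case condition to $\psi$.

- **$e_r\le e_0+c$.** All exponents are bounded as required.
- **$e_r=e_i+j$ for some $1\le i<r$ and $0\le j\le c$.** Substitute $k^jU_i$ for $U_r$.
- **$e_r>e_i+c$ for all $0\le i<r$.** Then $k^{e_r}>k^g\max\mathbf v$. By (5), we may replace $U_r$ by an existentially quantified power $U$ of $k$ that satisfies $U>k^g\max\mathbf v$ and
$$\bigvee_{0\le j<\varrho}\big(e_r\equiv j\ (\mathrm{mod}\ \varrho)\ \wedge\ U\equiv k^j\ (\mathrm{mod}\ k^\varrho-1)\big).$$

In the last two cases $k^{e_r}$ disappears. We move $\exists e_r$ into $\psi$ and apply the induction hypothesis.

It remains to turn each resulting formula into systems. Name the arguments of atoms by variables, and push negations to the atoms. Replace $\neg V_k(x,u)$ by $x=0\vee\exists u'\,(V_k(x,u')\wedge u'\ne u)$. Express inequalities and disequalities with slack variables, and take a disjunctive normal form. These steps add no exponent variables, so the systems are short. ∎

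### A.3 The exchange property

A *test* on a word $v$ is a condition $h(v)<c$ or $h(v)\equiv c\pmod m$, where $h$ is a form, $c\in\mathbb Z$, and $m\ge1$ is arbitrary.

**Claim 12.** *Let $M$ and $t$ be as in Proposition 7. For every finite set of tests, there are nonempty words $u\in M$ and $u'\in MtM$ of equal length that pass the same tests.*

*Proof.* We choose a common prefix to handle the inequalities, and then the rest of the words to handle the congruences.

*Inequalities.* If a form vanishes on $M$, it vanishes on $\langle M\rangle$, and so on any choice of $u$ and $u'$.

For the remaining tests $h(v)<c$, we build $u_1\in M$ such that $|h(u_1)|>\|h\|+|c|$ for each of them. Start with $u_1=\varepsilon$ and treat the tests in turn. If $h(u_1)=0$, append a word of $M$ on which $h$ is nonzero. Now $h(u_1)\ne0$ by (2), so $|h(u_1^j)|\to\infty$ as $j\to\infty$. Replace $u_1$ by a large power of itself.

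Each step only extends $u_1$, so by (3) the bounds already obtained persist. Again by (3), all words with prefix $u_1$ agree on these tests.

*Congruences.* Write a common multiple of the moduli as $m_1m_2$, where $m_1$ is coprime to $k$ and $m_2$ divides a power of $k$. Choose a nonempty $u_3\in M$ with $m_2\mid k^{|u_3|}$. Words ending in $u_3$ have the same value modulo $m_2$.

Choose a nonempty $v\in M$ with trivial image under $\pi_{m_1}$; a suitable power of any nonempty word of $M$ will do. Apply (1) to the morphism that records both $\pi_{m_1}$ and the length modulo $|v|$. This gives $u_2\in M$ with $\pi_{m_1}(u_2)=\pi_{m_1}(t)$ and $|u_2|\equiv|t|\pmod{|v|}$. Choose $i,j\ge0$ with $|u_2v^i|=|tv^j|$, and put
$$u=u_1u_2v^iu_3,\qquad u'=u_1\,t\,v^ju_3.$$
These words have equal lengths and congruent values modulo $m_1m_2$. Hence they also agree on the congruence tests. ∎

*Proof of Proposition 7.* By Lemma 6, write each $\varphi_i$ as a disjunction of short systems.

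**Choice of $u$ and $u'$.** Consider one system, with equations $A\mathbf z=\mathbf c$. Let $\|A\|$ be the largest absolute row sum of $A$, and put $\Lambda=2\|A\|+\|\mathbf c\|_\infty$. Take integer vectors $\boldsymbol\kappa,\boldsymbol\kappa'$ with entries in $[-\Lambda,\Lambda]$, and a set $Z$ of coordinates of $\mathbf z$. Define the Presburger formula $\Phi_{\boldsymbol\kappa,\boldsymbol\kappa',Z}(\boldsymbol\xi,K)$ to say:

> there is $\boldsymbol\eta$ such that $\boldsymbol\zeta=(\boldsymbol\xi,\boldsymbol\eta)$ has all entries in $[0,K)$, vanishes on $Z$, and satisfies $A\boldsymbol\zeta=K\boldsymbol\kappa+\boldsymbol\kappa'$.

Over all systems there are finitely many such formulae. By Presburger quantifier elimination, each condition $\Phi([v],k^{|v|})$ is a Boolean combination of tests on $v$. Apply Claim 12 to all these tests, obtaining $u$ and $u'$ of common length $n$.

**Choice of an occurrence.** Let $w$ be given. For each $\varphi_i$ true of $[w]$, fix a solution $\mathbf z$ of one of its systems with $\mathbf x=[w]$. A marked occurrence occupies a window of positions $[j,j+n)$. Call it *bad* if, in one of the fixed solutions, a power variable has its nonzero digit in the window or an exponent variable is at least $k^j$.

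The first reason applies to boundedly many occurrences. Exponent variables are at most $|w|+O(1)$, so the second applies to $O(\log(|w|+2))$ occurrences. For a suitable $C$, some marked occurrence is therefore not bad. Fix its window $[j,j+n)$.

**Replacement.** For each fixed solution, write
$$\mathbf z=k^{j+n}\mathbf z^{\rm hi}+k^j\boldsymbol\zeta+\mathbf z^{\rm lo},$$
with the entries of $\boldsymbol\zeta$ in $[0,k^n)$ and those of $\mathbf z^{\rm lo}$ in $[0,k^j)$. Then $A\boldsymbol\zeta=k^n\boldsymbol\kappa+\boldsymbol\kappa'$, where
$$\boldsymbol\kappa=-A\mathbf z^{\rm hi},\qquad\boldsymbol\kappa'=k^{-j}(\mathbf c-A\mathbf z^{\rm lo}).$$
The equation shows that $\boldsymbol\kappa'$ is integral. Its definition gives $\|\boldsymbol\kappa'\|_\infty\le\|A\|+\|\mathbf c\|_\infty$, and the equation then gives $\|\boldsymbol\kappa\|_\infty\le\Lambda$.

Let $Z$ consist of the power variables, the exponent variables, and each $z_a$ that occurs in an atom $V_k(z_a,z_b)$ with $z_b\ge k^{j+n}$. The vector $\boldsymbol\zeta$ vanishes on $Z$. Thus $\Phi_{\boldsymbol\kappa,\boldsymbol\kappa',Z}([u],k^n)$ holds, and hence so does $\Phi_{\boldsymbol\kappa,\boldsymbol\kappa',Z}([u'],k^n)$. Let $\boldsymbol\zeta'$ witness the latter, and replace $\boldsymbol\zeta$ by $\boldsymbol\zeta'$ in $\mathbf z$.

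The linear equations still hold, because $A\boldsymbol\zeta'=A\boldsymbol\zeta$. Power and exponent variables are unchanged, so the atoms $z_b=k^{z_a}$ still hold. In an atom $V_k(z_a,z_b)$, the digits of $z_a$ at and below the position of $z_b$ are unchanged. Indeed, either the window lies above that position, or it lies below it and $z_a\in Z$. We have obtained a solution with $\mathbf x=[w']$. ∎

### A.4 Constructing a definition

*Proof of Lemma 8.* Let $S$ be the transition monoid of $\mathcal A$. By Simon's theorem [16], every nonempty word has a factorization tree of height at most $9|S|$ with the following properties. The leaves are letters, and each internal node is the concatenation of its children. Each internal node either has two children, or has children that all induce the same idempotent of $S$.

For an idempotent $e\in S$, let $M_e$ be the set of words fixing every state in the image of $e$. This is the set of loops at a state of a Cartesian power of $\mathcal A$, and it contains every word inducing $e$. By Lemmas 4 and 5, the language $K_e=\langle M_e\rangle\cap\Sigma^*$ is effectively linear.

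Assign a product $P(w)$ to each node $w$ of a tree:

- for a leaf $\sigma$, put $P(\sigma)=\{\sigma\}$;
- for a binary node, put $P(w_1w_2)=P(w_1)P(w_2)$;
- for a node with children $w_1,\dots,w_n$ inducing $e$, where $n\ge3$, put $P(w)=P(w_1)K_eP(w_n)$.

By induction, $w\in P(w)$. The height bound gives a computable finite set containing every product that arises.

Write $w\preceq w'$ if $L_{r\cdot w}\subseteq L_{r\cdot w'}$ for all states $r$. This preorder is compatible with concatenation. Assuming (c), we prove by induction that $w\preceq w'$ for all $w'\in P(w)$. Only the third kind of node needs an argument. There it suffices to show $w\preceq w_1tw_n$ for every $t\in K_e$.

Given a state $r$, put $p=r\cdot w=r\cdot w_1$ and $q=p\cdot tw_n$. Both states lie in the image of $e$, so $M_e\subseteq M_{p,q}$. Since $tw_n\in\langle M_e\rangle$, the state $p$ is linked to $q$. By (c), $L_p\subseteq L_q$, as required.

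It follows that $w\in P(w)\subseteq L(X)$ for every nonempty $w\in L(X)$. Adding the product $\{\varepsilon\}$ to our finite set completes the proof. ∎

*Proof of Lemma 9.* Let $K=K_1\cdots K_s$. The formula guesses powers $U_0\ge U_1\ge\dots\ge U_s=1$ of $k$ and vectors $\mathbf x_1,\dots,\mathbf x_s$ with $\mathbf x=\sum_i\mathbf x_i$. It requires each entry of $\mathbf x_i$ to be less than $U_{i-1}$ and divisible by $U_i$. Divisibility of $y$ by a power $U$ is expressed by
$$y=0\ \vee\ \exists U'\,(V_k(y,U')\wedge U\le U').$$

These guesses correspond exactly to sequences of words $w_1,\dots,w_s$ with $[w_1\cdots w_s]=\mathbf x$, through $\mathbf x_i=U_i[w_i]$ and $U_{i-1}=k^{|w_i|}U_i$.

If $K_i$ is a letter $\sigma$, require $U_{i-1}=kU_i$ and $\mathbf x_i=U_i\sigma$. If $K_i$ is linear, observe that a form $h$ with coefficients $\mathbf a,b$ satisfies
$$U_i\,h(w_i)=\mathbf a\cdot\mathbf x_i+b\,(U_{i-1}-U_i).$$
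The number $U_i$ is nonzero and coprime to all moduli defining $K_i$. So each condition on $h(w_i)$ is equivalent to the same condition on the right-hand side, which is a Presburger constraint. ∎

## B Omitted proofs from Section 5

### B.1 Proof of Proposition 10

Inclusion between the languages $L_p$ is decidable in polynomial time. So it suffices to decide, for $p\ne q$, whether $p$ is linked to $q$. Put $H=\langle M_{p,q}\rangle$. If $H$ is trivial, there is no link. Otherwise, compute the conditions of Lemma 5.

**Arbitrary arity.** Guess $t$ one letter at a time. Store the current state of $\mathcal A$ and the value of each form on the current prefix, updated by (2). For a congruence, store only the residue. For an equation $h(t)=0$, store the exact value and reject as soon as its absolute value exceeds $\|h\|$. This is sound by (3). The search uses polynomial space, and Savitch's theorem gives the PSPACE bound.

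**Arity one.** We show that being linked is in NP. There are two cases.

Suppose $T=0$. Then $H$ is cyclic. Let $v\in M_{p,q}$ be a nonempty generator supplied by Lemma 4. Every word $t\in H$ commutes with $v$, so both are powers of one word. Hence $t=v^iv'$ with $|v'|<|v|$. Since $v$ is a loop at $p$ and belongs to $H$, the word $v'$ also lies in $H$ and leads to the same state as $t$. So a link, if there is one, has a witness of polynomial length.

Suppose $T\ne0$. Then all conditions are congruences. Let $m$ be the product of their moduli, so that membership of $t$ in $H$ depends only on $\pi_m(t)$. A path from $p$ to $q$ consists of polynomially many pieces inside strongly connected components, joined by single letters. Guess these letters and the endpoints of the pieces.

Consider a piece from $r$ to $r'$. Let $M_r$ be the set of loops at $r$, and choose shortest words $y$ from $r$ to $r'$ and $y'$ from $r'$ to $r$. The words from $r$ to $r'$ have exactly the images
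$$\pi_m(\langle M_r\rangle)\,\pi_m(y).$$
One inclusion follows from (1), and the other from $w=(wy')(yy')^{-1}y$.

If $\langle M_r\rangle$ is nontrivial, Lemmas 4 and 5 give its data $\ell_r,\tau_r,T_r$, and we compute a generator $\delta_r$ of the ideal $T_r\subseteq R$. Every element of $\pi_m(\langle M_r\rangle)$ is the image of
$$(\ell_r,\tau_r)^i\,(0,j\delta_r)\qquad\text{for some }0\le i<m^2\text{ and }0\le j<m.$$
Guess $i$ and $j$ in binary and compute this image by repeated squaring. Finally, multiply the images of all pieces and joining letters, and check the congruences. ∎

### B.2 Proof of Proposition 11

**Claim 13.** *If $p$ is linked to $q$ and $yy'\in M_{p,q}$, then $p\cdot y$ is linked to $q\cdot y$.*

*Proof.* Let $t$ witness the link, and put $H'=\langle M_{p\cdot y,\,q\cdot y}\rangle$. For $v\in M_{p,q}$, both $y'vy$ and $y'y$ belong to $H'$, and hence so does $y'v(y')^{-1}$. Therefore $y't(y')^{-1}\in H'$, and so $y'ty\in H'$. This word leads from $p\cdot y$ to $q\cdot y$. ∎

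**A common gadget.** Let $\Gamma\subseteq\Sigma^\ell$ be a set of *blocks*. We require the first track of every block to have the shape $1^f0v0$ with $|v|<f$, for one fixed $f$. In a concatenation of blocks, $1^f$ then occurs on the first track only at the start of a block.

Let $B\subseteq\Gamma^+$ be accepted by a partial deterministic automaton over $\Gamma$, with initial state $p$ and a single final state $q\ne p$. Assume that no transition enters $p$ or leaves $q$. Given $v_0,v_1\in\Gamma^+$, attach two cycles labelled $v_0$ and $v_1$ at $p$, and a second copy of these cycles at $q$. Call the result $\mathcal C$. We assume that $\mathcal C$ is deterministic and satisfies:

> $(*)$ Two distinct states have a common nonempty loop only if they occupy the same position in the two copies of the cycles.

Let $F=\mathbf 0^*\{v_0,v_1\}^*B\,\{v_0,v_1\}^*$, where $\mathbf 0$ is the zero letter, and let $X=\{[w]:w\notin F\}$. Blocks start with a nonzero letter, so $L(X)=\Sigma^*\setminus F$.

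An automaton $\mathcal A$ for $X$ is built in polynomial time. Expand the transitions of $\mathcal C$ into paths over $\Sigma$, sharing common prefixes. Add an initial state that loops on $\mathbf 0$ and otherwise behaves as $p$. Send all missing transitions to a sink, make every state except $q$ accepting, and discard unreachable states.

**Claim 14.** *$X$ is existentially definable iff $B\cap\langle v_0,v_1\rangle=\emptyset$.*

*Proof.* We have $M_{p,q}=\{v_0,v_1\}^*$, and the words leading from $p$ to $q$ form $M_{p,q}BM_{p,q}$. So $p$ is linked to $q$ iff $B$ meets $\langle v_0,v_1\rangle$. Since $\varepsilon\in L_p\setminus L_q$, such a link violates (c).

Conversely, suppose that $p'$ is linked to $q'$ and $L_{p'}\not\subseteq L_{q'}$. These states are distinct and have a common nonempty loop $v$. The state $q'$ is not the sink, which accepts every word. Neither is $p'$, since it reaches $q'$. Also, $q'$ is not initial, since no other state reaches the initial state. Hence $v\notin\mathbf 0^*$, and $p'$ is not initial either.

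Reading powers of $v$ from either state therefore follows a sequence of blocks. The markers $1^f$ force the block boundaries of the two readings to coincide. By Claim 13, we may advance along $v$ to a pair of linked states of $\mathcal C$. They are distinct, since the rest of $v$ takes them back to $p'$ and $q'$.

By $(*)$, they occupy the same position in the two copies of the cycles. The first lies in the copy at $p$, because it reaches the second. Their common loop passes through the pair $(p,q)$, so Claim 13 shows that $p$ is linked to $q$. ∎

**Arity one.** We reduce from subset sum, with positive integers $s_1,\dots,s_n$ and target $S\ge1$. Choose $N\ge3$ of polynomial magnitude such that $m=k^N-1>S+\sum_is_i$. For $0\le x,y<k^N$, let $\beta(x,y)$ be the block
$$1^{3N-2}\,0\ \bar x\,\bar y\ 0$$
of length $5N$, where $\bar x$ and $\bar y$ are the $N$-digit expansions of $x$ and $y$. Put
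$$v_0=\beta(S,1),\qquad v_1=\beta(S+1,0),\qquad B=\beta(0,1)\prod_{i=1}^n\{\beta(S,1),\ \beta(S+s_i,1)\}.$$
The natural automaton for $B$ is acyclic, so $(*)$ holds. The three blocks leaving $p$ are distinct, so $\mathcal C$ is deterministic.

Apply Lemma 5 with $\ell=5N$ and $\tau=[v_0]$. Since $[v_1]-[v_0]=km$, we have $T=mR$. Let $w\in B$ select the index set $I$. As $k^N\equiv1\pmod m$,
$$\delta(w)=[w]-[v_0^{\,n+1}]\equiv k\Big(\sum_{i\in I}s_i-S\Big)\pmod m.$$
By the choice of $m$, we have $w\in\langle v_0,v_1\rangle$ iff $\sum_{i\in I}s_i=S$. Claim 14 gives coNP-hardness.

**Arity two.** We use the following problem. The input is a finite set $\Theta$, relations $\mathrm{Hor},\mathrm{Ver}\subseteq\Theta^2$, and words $I,E\in\Theta^n$ with $n\ge2$. The question is whether some word $\theta_1\cdots\theta_N$ begins with $I$, ends with $E$, and satisfies
$$(\theta_{i-1},\theta_i)\in\mathrm{Hor}\quad\text{and}\quad(\theta_{i-n},\theta_i)\in\mathrm{Ver}\qquad\text{for }n<i\le N.$$
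This problem is PSPACE-hard. It encodes corridor tiling with prescribed first and last rows [6]: read the tiling row by row, and store the column number in each tile.

Add two symbols $\square$ and $\lozenge$. Encode all symbols by distinct words $1^f0v0$ of a common length $\ell$, with $|v|<f$, so that the code of $\lozenge$ exceeds that of $\square$ by $k$. A block is a pair of codes, one on each track. Put
$$v_0=(\square,\square),\qquad v_1=(\square,\lozenge)(\square,\square)^{n-1}(\lozenge,\square).$$
Let $B$ consist of the words
$$(\square,I_1)\cdots(\square,I_n)\ (y_1,z_1)\cdots(y_j,z_j)\ (E_1,\square)\cdots(E_n,\square),\qquad j\ge0,$$
with $(y_i,z_i)\in\mathrm{Ver}$ and $(z_{i-1},z_i)\in\mathrm{Hor}$ for $1\le i\le j$, where $z_0=I_n$. In the middle part, the automaton for $B$ remembers only the last $z_i$. The resulting $\mathcal C$ is deterministic.

We check $(*)$. Loops in the middle part use only blocks from $\Theta^2$, and their last block determines the state. Loops in the attached cycles use only blocks from $\{\square,\lozenge\}^2$. A nonempty loop at the state $i$ steps into $v_1$, for $1\le i\le n$, begins with $(\square,\square)^{n-i}(\lozenge,\square)$. In a loop at $p$ or $q$, the first block other than $(\square,\square)$, if there is one, is $(\square,\lozenge)$. So a loop determines the position in the cycles.

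Apply Lemma 5 with $\boldsymbol\tau=[v_0]$. Then $\delta(v_1)=k\,(1,k^{n\ell})$, so $T=R\,(1,k^{n\ell})$. A word of $J$ blocks with tracks $Y$ and $Z$ therefore lies in $\langle v_0,v_1\rangle$ iff
$$[Z]-[\square^J]=k^{n\ell}\big([Y]-[\square^J]\big).$$
This is equivalent to the equality of words $\square^nZ=Y\square^n$. For a word of $B$, it says
$$I\,z_1\cdots z_j=y_1\cdots y_j\,E.$$
Such a word of $B$ exists exactly when the tiling instance has a solution, namely $Iz_1\cdots z_j$. Claim 14 and the closure of PSPACE under complement give PSPACE-hardness. For $d>2$, fill the additional tracks of every block with zeros. ∎
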